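\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ca}{\overline{\chi}_1}
\newcommand{\cb}{\overline{\chi}_2}
\newcommand{\BB}{\overline{B}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[The values of newform Dedekind sums]{The values of newform Dedekind sums and a generalization to higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of values of the Dedekind sum attached to two non-trivial primitive Dirichlet characters $\chi_1,\chi_2$, of conductors $q_1,q_2$, is determined. Its image on $\G_1(q_1q_2)$ is shown to be exactly $2\Z[\chi_1,\chi_2]$. This proves the Two Conjecture of De Leon and McCormick, for characters of every order. The result is then generalized in two ways. First, the image is the same on every congruence subgroup of $\G_1(q_1q_2)$. Second, we find the period lattice of the corresponding Eisenstein series of any higher weight, provided that $q_1q_2$ is not a prime power. As an application, we obtain the structure of the associated cuspidal subgroup of $J_1(q_1q_2)$, including its $2$-part.
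\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Few finite sums occur in as many parts of mathematics as the Dedekind sum
\begin{equation*}
s(a,c)=\sum_{k\bmod c}\BB_1\Big(\frac kc\Big)\BB_1\Big(\frac{ak}{c}\Big).
\end{equation*}
Here $\BB_j$ is the $j$-th periodic Bernoulli function, with $\BB_1=0$ at the integers. The sum measures the failure of the Lambert series $\sum_{k,l\geq1}l^{-1}e^{2\pi iklz}$ to be invariant under the modular group. Although it is easy to compute, it is hard to say which numbers occur as its values. This question goes back to Rademacher and Grosswald \cite{rg}. Girstmair \cite{girstmair} conjectured the answer, and his conjecture was proved only very recently by L\"ageler \cite{lageler}.

Character analogues of $s(a,c)$ were introduced by Berndt \cite{berndt}. Stucker, Vennos and Young \cite{svy} attached such a sum to each newform Eisenstein series. Throughout the paper, $\chi_1$ and $\chi_2$ are primitive Dirichlet characters of conductors $q_1,q_2>1$, and
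\begin{equation*}
N:=q_1q_2,\qquad \OO:=\Z[\chi_1,\chi_2],\qquad K:=\Q(\chi_1,\chi_2).
\end{equation*}
Suppose that $\chi_1\chi_2(-1)=1$. For $\g=\mat abcd\in\G_0(N)$ with $c>0$, the \emph{newform Dedekind sum} is
\begin{equation}\label{defS}
S(\g)=S(a,c):=\sum_{k\bmod c}\ \sum_{x\bmod q_1}\ca(x)\cb(k)\BB_1\Big(\frac kc\Big)\BB_1\Big(\frac{x}{q_1}+\frac{ak}{c}\Big).
\end{equation}
One puts $S(-\g)=S(\g)$, and $S(\g)=0$ if $c=0$. With $\psi(\g):=\chi_1\cb(d)$, it satisfies \cite{svy}
\begin{equation}\label{cocycle}
S(\g\g')=S(\g)+\psi(\g)S(\g').
\end{equation}
In particular, $S:\G_1(N)\to K$ is a homomorphism.

Its kernel was studied by Nguyen, Ramirez and Young \cite{nry}. As for its image, Majure \cite{majure} showed that it is a lattice of full rank in $K$. On numerical evidence, De Leon and McCormick conjectured that
\begin{equation}\label{two}
S(\G_1(N))=2\Z\qquad\text{when $\chi_1$ and $\chi_2$ are quadratic.}
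\end{equation}
This is known as the \emph{Two Conjecture}; see \cite{kmsy}, where characters of higher order are also considered. The strongest result towards it that we know of is due to Knight, Matos, Sefi and Young \cite{kmsy}. They found an explicit lattice containing the image. In particular, they proved that $S(\G_1(N))\subset\Z$ for quadratic characters whose conductors are odd, coprime and sufficiently large.

There are two things to explain in \eqref{two}. Why is every value even, when the terms of \eqref{defS} have unbounded denominators? And why do the values have no further common factor? We answer both questions for arbitrary characters.

\section{New results}\label{results}
Our main result contains \eqref{two} as a special case.
\begin{theorem}\label{main}
Let $\chi_1\chi_2(-1)=1$. For every congruence subgroup $\G\subset\G_1(N)$,
\begin{equation*}
S(\G)=2\Z[\chi_1,\chi_2].
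\end{equation*}
\end{theorem}
On the larger group $\G_0(N)$, denominators can occur. They are governed by the generalized Bernoulli numbers
\begin{equation*}
b_i:=B_{1,\overline\chi_i}=\frac1{q_i}\sum_{0<x<q_i}\overline\chi_i(x)x\qquad(i=1,2).
\end{equation*}
\begin{theorem}\label{values}
Let $\chi_1\chi_2(-1)=1$. If $\g=\mat abcd\in\G_0(N)$ and $d$ is odd, then
\begin{equation}\label{cong}
S(\g)\equiv\big(1-d\,\cb(d)\big)b_1b_2\pmod{2\OO}.
\end{equation}
The set of all values of the newform Dedekind sum is
\begin{equation}\label{allvalues}
S(\G_0(N))=\bigcup_{(d,2N)=1}\Big(\big(1-d\,\cb(d)\big)b_1b_2+2\OO\Big).
\end{equation}
In particular, $S(\G_0(N))=2\OO$ if the characters are even.
\end{theorem}
\begin{remark}\label{odd}
One can always make $d$ odd, since replacing $\g$ by $\g\mat1101$ does not change $S(\g)$. For $(\chi_1,\chi_2)=(\chi_{-3},\chi_{-3})$, the set \eqref{allvalues} is $\frac23\Z$, and direct summation gives $S(4,9)=-\frac23$. For $(\chi_{-4},\chi_{-3})$, the set is $\Z$, and $S(5,12)=-1$.
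\end{remark}
It follows that congruence conditions on $\g$ impose no restriction on $S(\g)$ beyond \eqref{cong}.
\begin{corollary}\label{nocong}
Let $\g\in\G_0(N)$, $M\geq1$ and $t\in S(\g)+2\OO$. Then $S(\g')=t$ for some $\g'\in\G_0(N)$ with $\g'\equiv\g\pmod M$. In particular, the kernel of $S$ meets every residue class modulo $M$ that meets $\G_1(N)$.
\end{corollary}

Put $\OO^\vee:=\operatorname{Hom}_\Z(\OO,\Z)$; its elements are extended $\Q$-linearly to $K$. On $X_1(N)$ consider the divisor
\begin{equation*}
D:=\sum_{r/s}\chi_1(s/q_2)\chi_2(r)\,[r/s],
\end{equation*}
summed over the cusps $r/s$ with $(r,s)=1$ and $(s,N)=q_2$. Applying $\varphi\in\OO^\vee$ to its coefficients gives an ordinary divisor $\varphi(D)$. Let $\tau(\chi)$ be the Gauss sum, and regard $\chi_1\chi_2$ as a character modulo $N$.
\begin{corollary}\label{cusp}
Let $\chi_1\chi_2(-1)=1$. Then
\begin{equation*}
\delta:=\frac{N}{4\pi^2}\,\tau(\ca)\tau(\cb)L(2,\chi_1\chi_2)
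\end{equation*}
lies in $\OO$, and the classes of the divisors $\varphi(D)$, $\varphi\in\OO^\vee$, form a subgroup of $J_1(N)$ isomorphic to $\OO/\delta\OO$.
\end{corollary}
For example, if both characters are the Legendre symbol modulo an odd prime $p$, then $D$ has exact order $p(p^2-1)/24$ in $J_1(p^2)$.

We now turn to higher weight. Let $n\geq0$ and $\chi_1\chi_2(-1)=(-1)^n$. With $e(z):=e^{2\pi iz}$, put
\begin{equation}\label{defE}
E(z)=E_{\chi_1,\chi_2}(z):=\tau(\ca)\sum_{k,l\geq1}\chi_1(l)\cb(k)k^{n+1}e(klz).
\end{equation}
This is an Eisenstein series of weight $n+2$ on $\G_1(N)$. Let $V_n$ be the $\Z$-span of $1,q_1z,\dots,(q_1z)^n$. It is stable under $(P|\g)(z):=(cz+d)^nP(\g z)$ for $\g\in\G_0(N)$. For a subgroup $\G\subset\G_1(N)$, let $\LL_n(\G)$ be the group of all finite sums
\begin{equation}\label{period}
\sum_i\int_{z_0}^{\g_iz_0}E(z)P_i(z)\,dz,\quad\text{where}\quad \g_i\in\G,\quad P_i\in V_n,\quad\sum_i(P_i|\g_i-P_i)=0.
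\end{equation}
These are the periods of $E$ over $H_1(\G,V_n)$, and they do not depend on $z_0$. We shall see that $\LL_0(\G)=\frac12S(\G)$, so Theorem \ref{main} says that $\LL_0(\G)=\OO$.
\begin{theorem}\label{higher}
Let $n\geq1$ and $\chi_1\chi_2(-1)=(-1)^n$, and let $\G\subset\G_1(N)$ be a congruence subgroup. If $N$ is not a prime power, then
\begin{equation*}
\LL_n(\G)=\Z[\chi_1,\chi_2].
\end{equation*}
If $N$ is a power of the prime $p$, the same equality holds after inverting $p$.
\end{theorem}

\begin{remark}
Several of our tools come from earlier work.

The use of bounded denominators to decide whether a modular unit is a perfect power is due to Kubert and Lang \cite[Chapter 4]{kl}. Their leading-coefficient argument gives the first case of Lemma \ref{key}. At primes dividing both conductors we supplement it with Cartier's $p$-typical projection.

Stevens \cite{stevensbook,stevens} studied the periods and cuspidal groups of weight two Eisenstein series through twisted $L$-values. That approach concerns the module which the periods generate over a ring of character values, whereas Theorem \ref{main} determines the additive group itself. We do not claim that the odd part of Corollary \ref{cusp} is beyond his method.

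In level one, the analogue of Theorem \ref{higher} is Harder's theorem on the denominator of the Eisenstein class; see Bekki and Sakamoto \cite{bs}. The passage from cones to $\ell$-adic measures in Section \ref{withn} follows Shintani \cite{shintani} and Cassou-Nogu\`es \cite{cn}.
\end{remark}

Section \ref{prelim} lists the standard facts that we need. Section \ref{lambert} evaluates the periods of a twisted Lambert series and shows that they have no common factor. Theorems \ref{main} and \ref{values} and the two corollaries are proved in Section \ref{weighttwo}, and Theorem \ref{higher} in Section \ref{withn}.

\section{Nuts and bolts}\label{prelim}
We write $q=e(z)$ and $\xi=e(1/q_1)$. For a prime $\ell$, let $\Z_{(\ell)}$ be the localization of $\Z$ at $\ell$, and put $\OO_{(\ell)}=\OO\otimes\Z_{(\ell)}$. Note that $q_1,q_2\geq3$, and that the products $\ca(x)\cb(k)$ span $\OO$ over $\Z$. Since $\chi_1$ is primitive,
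\begin{equation}\label{gauss}
\sum_{x\bmod q_1}\ca(x)\xi^{xl}=\tau(\ca)\chi_1(l)\qquad(l\in\Z).
\end{equation}

Call $(h,n)$ \emph{admissible of period $Q$} if $n\geq0$ and $h:\Z\to\OO$ has period $Q$, with $h(0)=0$ and $h(-k)=(-1)^n\chi_1(-1)h(k)$. Define $E_{h,n}$ by \eqref{defE} with $h$ in place of $\cb$. Write $h(k)=\sum_{v\bmod Q}\check h(v)e(vk/Q)$. The Lipschitz summation formula gives
\begin{equation}\label{lattice}
E_{h,n}(z)=\frac{(n+1)!\,Q^{n+2}\tau(\ca)}{2(-2\pi i)^{n+2}}\sum_{u\neq0}\sum_{v\in\Z}\frac{\chi_1(u)\check h(v)}{(uQz+v)^{n+2}}.
\end{equation}
For $n=0$ we use Hecke's summation, and the non-holomorphic term vanishes because $\chi_1$ has mean zero; see \cite[Chapter 4]{ds}. Thus $E_{h,n}$ is a holomorphic modular form of weight $n+2$ on $\G_1(q_1Q)$. An element of $\G_0(q_1Q)$ transforms \eqref{lattice} into a series of the same shape. Hence $E_{h,n}$ decays exponentially at every cusp $a/c$ with $(a,c)=1$ and $q_1Q\mid c$.

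For $h=\cb$ we have $\check h=\chi_2/\tau(\chi_2)$. So \eqref{lattice} and $\tau(\chi_i)\tau(\overline\chi_i)=\chi_i(-1)q_i$ give
\begin{align}
E(\g z)&=\psi(\g)(cz+d)^{n+2}E(z)\qquad(\g\in\G_0(N)),\label{neben}\\
E_{\chi_1,\chi_2}(Wz)&=\chi_2(-1)q_1q_2^{n+1}z^{n+2}E_{\chi_2,\chi_1}(z),\qquad Wz:=-\frac1{Nz}.\nonumber
\end{align}
By the second formula, $W$ pulls $E_{\chi_1,\chi_2}(z)(q_1z)^j\,dz$ back to $\pm E_{\chi_2,\chi_1}(z)(q_2z)^{n-j}\,dz$. Displaying the characters in the notation, we therefore have
\begin{equation}\label{swap}
\LL_n(\G;\chi_1,\chi_2)=\LL_n(W^{-1}\G W;\chi_2,\chi_1).
\end{equation}
Conjugation by $W$ permutes the congruence subgroups of $\G_1(N)$.

For $j\geq0$, $0<y<1$ and $\theta\notin\Z$, we have the classical evaluations
\begin{equation}\label{hurwitz}
\zeta(-j,y)=-\frac{\BB_{j+1}(y)}{j+1},\qquad\sum_{l\neq0}\frac{e(l\theta)}{l^{j+1}}=-\frac{(2\pi i)^{j+1}}{(j+1)!}\BB_{j+1}(\theta).
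\end{equation}

For $v=(v_1,v_2)\in\Q^2\setminus\Z^2$, the Klein form $\kk_v(w)$ satisfies $\kk_{-v}=-\kk_v$ and \cite[Chapter 2, \S1]{kl}
\begin{align}
(cw+d)\,\kk_v(\g w)&=\kk_{v\g}(w)\qquad(\g\in\mathrm{SL}_2(\Z)),\label{k1}\\
\kk_{v+(n_1,n_2)}&=e\Big(\frac{n_1n_2+n_1+n_2}{2}-\frac{n_1v_2-n_2v_1}{2}\Big)\kk_v\qquad(n_1,n_2\in\Z).\label{k2}
\end{align}
Up to a non-zero constant factor independent of $v$, the function $\eta^2(w)\kk_v(w)$ equals
\begin{equation}\label{k3}
e\Big(\frac{B_2(v_1)w+v_2(v_1-1)}2\Big)\prod_{j\geq0}\big(1-e((j+v_1)w+v_2)\big)\prod_{j\geq1}\big(1-e((j-v_1)w-v_2)\big).
\end{equation}

Finally, the cusp forms of a given weight $\geq2$ on $\G_1(M)$ have a basis in $\Z[[q]]$ \cite[Theorem 3.52]{shimura}. Let $f$ be a modular function on $\G_1(M)$ that is holomorphic in the upper half-plane and has its Fourier coefficients in a number field. Multiplying $f$ by a large power of the discriminant form, we see that these coefficients have bounded denominators.

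\section{The periods of a twisted Lambert series}\label{lambert}
Our first lemma is a standard Mellin transform computation. Its case $(h,n)=(\cb,0)$ is the formula of \cite{svy}.
\begin{lemma}\label{mellin}
Let $(h,n)$ be admissible of period $Q$. Let $c>0$, $(a,c)=1$ and $q_1Q\mid c$, and put $\theta=\theta(k,x):=x/q_1+ak/c$. For $0\leq j\leq n$,
\begin{multline}\label{mellineq}
\int_{i\infty}^{a/c}E_{h,n}(z)\Big(z-\frac ac\Big)^jdz\\
=\frac{(-1)^jc^{n-j}}{2}\sum_{k\bmod c}\ \sum_{x\bmod q_1}\ca(x)h(k)\frac{\BB_{n-j+1}(k/c)}{n-j+1}\,\frac{\BB_{j+1}(\theta)}{j+1}.
\end{multline}
\end{lemma}
\begin{proof}
If $k/c$ or $\theta$ is an integer, then $c/q_1$ divides $k$, and so $h(k)=0$. Such terms may be ignored. By \eqref{gauss}, for large $\operatorname{Re}(s)$,
\begin{multline*}
\int_0^\infty E_{h,n}\Big(\frac ac+iy\Big)y^{s-1}dy\\
=\frac{\G(s)c^{n+1-s}}{(2\pi)^s}\sum_{0<k<c}\ \sum_{x\bmod q_1}\ca(x)h(k)\,\zeta\Big(s-n-1,\frac kc\Big)\sum_{l\geq1}\frac{e(l\theta)}{l^s}.
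\end{multline*}
The left side is entire, and each term on the right is regular at $s=j+1$. Put $s=j+1$ and use the first formula of \eqref{hurwitz}.

The substitution $(k,x)\mapsto(c-k,-x)$ changes the sign of $\theta$ modulo $1$ and multiplies $\ca(x)h(k)\BB_{n-j+1}(k/c)$ by $(-1)^{j+1}$. We may therefore replace $\sum_{l\geq1}$ by $\frac12\sum_{l\neq0}$ and use the second formula of \eqref{hurwitz}. Multiplication by $-i^{j+1}$ gives \eqref{mellineq}.
\end{proof}

For admissible $(h,0)$ and $\g\in\G_0(q_1Q)$, put
\begin{equation*}
F_h(z):=-\sum_{k\geq1}\sum_{x\bmod q_1}\ca(x)h(k)\log(1-\xi^xq^k),\qquad J_h(\g):=\int_{i\infty}^{\g\infty}E_{h,0}(z)\,dz.
\end{equation*}
Then $F_h'=2\pi iE_{h,0}$, and Lemma \ref{mellin} gives $J_{\cb}=S/2$. Moreover,
\begin{align}
F_h(\g z)-F_h(z)&=2\pi iJ_h(\g)\qquad(\g\in\G_1(q_1Q)),\label{tr1}\\
F_{\cb}(\g z)-\psi(\g)F_{\cb}(z)&=\pi iS(\g)\qquad(\g\in\G_0(N)).\label{tr0}
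\end{align}
Indeed, the left sides have derivative zero, by modularity and by \eqref{neben}, and we may let $z\to i\infty$. This proves \eqref{cocycle} and the equality $\LL_0(\G)=\frac12S(\G)$.

Now let $h=\cb g$, where $g:\Z\to\Z$ is periodic and $(h,0)$ is admissible. For $\varphi\in\OO^\vee$ define
\begin{equation}\label{unit}
m(k,x):=g(k)\,\varphi\big(\ca(x)\cb(k)\big),\qquad u_\varphi(z):=\prod_{k\geq1}\prod_{x\bmod q_1}(1-\xi^xq^k)^{m(k,x)}.
\end{equation}
Write $\varphi=\sum_\sigma c_\sigma\sigma$, where $\sigma$ runs over $\operatorname{Gal}(K/\Q)$ and $c_\sigma\in\mathbb{C}$. The conjugate characters $\chi_i^\sigma$ are primitive, with the same conductors and parities, and the right side of \eqref{mellineq} is Galois equivariant. Applying \eqref{tr1} to each conjugate pair, we find that
\begin{equation}\label{logu}
\log u_\varphi(\g z)-\log u_\varphi(z)=-2\pi i\,\varphi(J_h(\g))\qquad(\g\in\G_1(q_1Q)).
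\end{equation}
In the same way, $u_\varphi'/u_\varphi$ is a holomorphic modular form of weight two, and by \eqref{gauss},
\begin{equation}\label{vanish}
G(k,l):=\sum_{x\bmod q_1}m(k,x)\xi^{xl}=0\qquad\text{if }(l,q_1)>1.
\end{equation}

\begin{lemma}\label{key}
Let $h=\cb g$ be as above. Let $\ell$ be a prime such that $\ell\nmid g(k)$ whenever $\ell\nmid k$, and such that
\begin{equation}\label{side}
\ell\nmid q_1\quad\text{or}\quad\ell\mid q_2.
\end{equation}
Let $\varphi\in\OO^\vee$. If $\varphi(J_h(\g))\in\ell\Z$ for all $\g$ in some congruence subgroup of $\G_1(q_1Q)$, then $\varphi\in\ell\OO^\vee$.
\end{lemma}
\begin{proof}
Let $f:=\exp(\ell^{-1}\log u_\varphi)\in1+q\Q(\xi)[[q]]$. By \eqref{logu}, $f$ is invariant under some $\G(M)$. It is also invariant under $z\mapsto z+1$, and hence under $\G_1(M)$. It is holomorphic in the upper half-plane, and it is meromorphic at the cusps because $f'/f$ is a holomorphic modular form. So its coefficients have bounded denominators.

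Fix a prime of $\Q(\xi)$. On power series with bounded denominators, the least valuation of the coefficients is additive under multiplication, by Gauss's lemma. For $f^\ell=u_\varphi$ this least valuation is zero. Hence $f\in1+qA[[q]]$, where $A$ is the integral closure of $\Z_{(\ell)}$ in $\overline\Q$.

Suppose that $\varphi\notin\ell\OO^\vee$. The products $\ca(x)\cb(k)$ with $k\geq1$ and $\ell\nmid k$ already span $\OO$. So there is a least $k_0\geq1$ such that $\ell\nmid m(k_0,x)$ for some $x$. Then
\begin{equation*}
f_0:=f\prod_{k<k_0}\prod_{x\bmod q_1}(1-\xi^xq^k)^{-m(k,x)/\ell}
\end{equation*}
lies in $1+qA[[q]]$, and
\begin{equation}\label{logf}
\log f_0=-\frac1\ell\sum_{k\geq k_0}\sum_{l\geq1}\frac{G(k,l)}{l}q^{kl}=-\alpha q^{k_0}+\cdots,\qquad\alpha:=\frac{G(k_0,1)}\ell.
\end{equation}
In particular, $\alpha\in A$. Let $\operatorname{Tr}$ be the trace from $\Q(\xi)$ to $\Q$. Fourier inversion and \eqref{vanish} give
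\begin{equation}\label{trace}
m(k_0,x)=\frac\ell{q_1}\operatorname{Tr}(\alpha\xi^{-x}).
\end{equation}
If $\ell\nmid q_1$, this shows that $\ell\mid m(k_0,x)$ for every $x$, a contradiction.

By \eqref{side}, we are left with the case in which $\ell$ divides both $q_1$ and $q_2$. Then $G(k,l)=0$ whenever $\ell\mid kl$. Thus only exponents prime to $\ell$ occur in \eqref{logf}, and $\ell\nmid k_0$. Let
\begin{equation*}
\mathcal H:=\{H\in q\overline\Q[[q]]:\exp H\in A[[q]]\}.
\end{equation*}
By the binomial series, $\mathcal H$ is a $\Z_{(\ell)}$-module. It is closed in the $q$-adic topology, and stable under $q\mapsto\epsilon q$ for every root of unity $\epsilon$. For $\ell\nmid j$ it is therefore stable under
\begin{equation*}
(\Pi_jH)(q):=\frac1j\sum_{\epsilon^j=1}H(\epsilon q),
\end{equation*}
which retains the terms whose exponents are divisible by $j$.

Apply $\Pi_{k_0}\prod_{p\leq X,\,p\neq\ell}(1-\Pi_{pk_0})$ to $\log f_0$, where $p$ runs over primes, and let $X\to\infty$. Only the exponents $k_0\ell^i$ survive, and of these only $k_0$ occurs in \eqref{logf}. Hence $-\alpha q^{k_0}\in\mathcal H$, that is, $\alpha^r/r!\in A$ for all $r\geq1$. Since $\operatorname{ord}_\ell(r!)/r\to1/(\ell-1)$, every valuation $v$ of $\Q(\xi)$ with $v(\ell)=1$ satisfies $v(\alpha)\geq1/(\ell-1)$. In other words,
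\begin{equation*}
\alpha\in(1-\xi^{q_1/\ell})\,\Z_{(\ell)}[\xi].
\end{equation*}

Write $q_1=\ell^tq'$ with $\ell\nmid q'$. Then $\operatorname{Tr}(\xi^i)$ is the product $c_{\ell^t}(i)c_{q'}(i)$ of two Ramanujan sums. Adding $q_1/\ell$ to $i$ leaves the second factor unchanged, and changes the first by $0$ or $\pm\ell^t$. Therefore $\operatorname{Tr}(\alpha\xi^{-x})\in\ell^t\Z_{(\ell)}$. Once more \eqref{trace} gives $\ell\mid m(k_0,x)$ for every $x$, a contradiction.
\end{proof}

\section{The values of the newform Dedekind sum}\label{weighttwo}
In this section $\chi_1\chi_2(-1)=1$, and $g=1$ in \eqref{unit}. Thus $m(-k,-x)=m(k,x)$, and $m$ has sum zero over a full period in either variable.

Let $R_i$ be the set of integers $x$ prime to $q_i$ with $|x|<q_i/2$, and let $R_i^+$ consist of its positive elements. Pairing $x$ with $-x$ shows that
\begin{equation}\label{even}
\sum_{x\in R_i}\overline\chi_i(x)\omega(x)\in2\OO\qquad\text{for every odd function }\omega:R_i\to\Z,
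\end{equation}
and that this sum vanishes if $\chi_i$ is even. Put $\beta_i:=q_i^{-1}\sum_{x\in R_i}\overline\chi_i(x)x$. Then
\begin{equation}\label{beta}
q_i\beta_i\in2\OO,\qquad \beta_i-b_i=\sum_{x\in R_i^+}\overline\chi_i(x)\in\OO.
\end{equation}
For even characters, all the quantities in \eqref{beta} are zero.

\begin{lemma}\label{klein}
For every $\g=\mat abcd\in\G_0(N)$,
\begin{equation*}
S(\g)\equiv\big(1-d\,\cb(d)\big)\beta_1b_2\pmod{2\OO}.
\end{equation*}
\end{lemma}
\begin{proof}
For $\varphi\in\OO^\vee$ let
\begin{equation*}
U_\varphi(w):=\prod_{k\in R_2^+}\prod_{x\in R_1}\kk_{(k/q_2,\,x/q_1)}(w)^{m(k,x)}.
\end{equation*}
Any factor independent of $x$ cancels from such a product. So \eqref{k3} and \eqref{beta} give
\begin{equation}\label{Uu}
U_\varphi(q_2z)=e(\varphi(\kappa))u_\varphi(z),
\end{equation}
where
\begin{equation*}
\kappa:=\frac{\beta_1}2\sum_{k\in R_2^+}\cb(k)\Big(\frac k{q_2}-1\Big)=\frac{\beta_1(2b_2-\beta_2)}4.
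\end{equation*}

Write $c=Nc'$. Then $q_2\g z=\g'(q_2z)$, where $\g'=\mat a{q_2b}{q_1c'}d$. For $k\in R_2$ and $x\in R_1$, write
\begin{equation*}
ak=k'+q_2r,\qquad dx=x'+q_1s,\qquad k'\in R_2,\quad x'\in R_1.
\end{equation*}
Here $k',r$ are odd functions of $k$, and $x',s$ are odd functions of $x$. We have
\begin{equation*}
\Big(\frac k{q_2},\frac x{q_1}\Big)\g'=\Big(\frac{k'}{q_2},\frac{x'}{q_1}\Big)+(r+c'x,\ s+bk).
\end{equation*}
The corresponding multiplier in \eqref{k2} is $e(X_1+X_2+X_3+X_4)$, where
\begin{align*}
X_1&=\frac12\Big(bkr+r+bk+\frac{bkk'}{q_2}\Big),&X_2&=\frac12\Big(c'xs+c'x+s-\frac{c'xx'}{q_1}\Big),\\
X_3&=\frac12(rs+bc'kx),&X_4&=\frac12\Big(\frac{sk'}{q_2}-\frac{rx'}{q_1}\Big).
\end{align*}
We sum each of these against $m(k,x)$ over $R_2^+\times R_1$.

The term $X_1$ is independent of $x$, so it contributes zero. The term $X_2$ is independent of $k$ and is an even function of $x$ modulo $1$. Modulo $1$ we may therefore sum it over $R_2\times R_1^+$ instead, and then it too contributes zero. The term $X_3$ contributes an integer, by \eqref{even} applied to the sum over $x$.

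To deal with $X_4$, note that
\begin{equation*}
\sum_{x\in R_1}\ca(x)\frac{x'}{q_1}=\chi_1(d)\beta_1,\qquad\sum_{k\in R_2}\cb(k)\frac{k'}{q_2}=\chi_2(a)\beta_2.
\end{equation*}
Hence, by \eqref{even},
\begin{equation}\label{rho}
\begin{aligned}
\rho_1&:=\sum_{x\in R_1}\ca(x)s=(d-\chi_1(d))\beta_1\in2\OO,\\
\rho_2&:=\sum_{k\in R_2}\cb(k)r=(a-\chi_2(a))\beta_2\in2\OO.
\end{aligned}
\end{equation}
So $X_4$ contributes $\varphi(Y)$, where
\begin{equation*}
Y=\tfrac14\big(\rho_1\chi_2(a)\beta_2-\rho_2\chi_1(d)\beta_1\big)=\tfrac14\beta_1\beta_2\big(d\chi_2(a)-a\chi_1(d)\big).
\end{equation*}

Abbreviate $\psi=\psi(\g)=\chi_1(d)\chi_2(a)$, and put $\varphi'(y):=\varphi(\psi y)$. Then $m(k,x)=\varphi'(\ca(x')\cb(k'))$. When $k'<0$ we use $\kk_{-v}=-\kk_v$. The resulting sign is independent of $x$ and so cancels, as does the automorphy factor in \eqref{k1}. Thus $U_\varphi(\g'w)=e(\varphi(Y))U_{\varphi'}(w)$, and \eqref{Uu} yields
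\begin{equation*}
u_\varphi(\g z)=e\big(\varphi(Y+(\psi-1)\kappa)\big)u_{\varphi'}(z).
\end{equation*}
On the other hand, \eqref{tr0} for the conjugate pairs of characters gives $u_\varphi(\g z)=e(-\varphi(S(\g)/2))u_{\varphi'}(z)$. Since $\varphi$ is arbitrary,
\begin{equation*}
-\tfrac12S(\g)\equiv Y+(\psi-1)\kappa\pmod\OO.
\end{equation*}

Using $ad-1=bc$ and \eqref{rho}, we may write the right side as
\begin{equation*}
\tfrac12(\psi-1)\beta_1b_2+\tfrac12\rho_1\chi_2(a)\beta_2+\tfrac14\rho_1\rho_2-\tfrac14bc\,\beta_1\beta_2.
\end{equation*}
By \eqref{beta} and \eqref{rho}, the last two terms lie in $\OO$, and modulo $\OO$ we may replace $\beta_2$ by $b_2$ in the second. What remains is $\frac12(d\chi_2(a)-1)\beta_1b_2$. Since $\chi_2(a)=\cb(d)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
If $\g\in\G_1(N)$, then $1-d\cb(d)=1-d$ is a multiple of $q_1q_2$. Since $q_1\beta_1\in2\OO$ and $q_2b_2\in\OO$, Lemma \ref{klein} shows that $\frac12S(\G)$ is a subgroup of $\OO$.

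Suppose that it is a proper subgroup. Then there are a prime $\ell$ and a functional $\varphi\in\OO^\vee\setminus\ell\OO^\vee$ that maps it into $\ell\Z$. By \eqref{swap} we may interchange the two characters, so we may assume \eqref{side}. This contradicts Lemma \ref{key} with $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{values}}]
For even characters, \eqref{cong} is Lemma \ref{klein}. Let the characters be odd. Since $\beta_1-b_1\in\OO$, it suffices to show that $(d-\chi_2(d))b_2\in2\OO$ for odd $d$.

As in \eqref{rho}, we have $(d-\chi_2(d))\beta_2\in2\OO$. Put $T=\beta_2-b_2$. By \eqref{beta}, both $T$ and $\chi_2(d)T$ are sums of $\cb$ over a set of representatives of $(\Z/q_2\Z)^\times/\{\pm1\}$. Hence $\chi_2(d)T\equiv T\equiv dT\pmod{2\OO}$, and \eqref{cong} follows.

By \eqref{cocycle} and Theorem \ref{main},
\begin{equation}\label{coset}
S(\g\G)=S(\g)+2\OO
\end{equation}
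for every $\g\in\G_0(N)$ and every congruence subgroup $\G\subset\G_1(N)$. Every $d$ prime to $2N$ is the lower right entry of an element of $\G_0(N)$. Together with Remark \ref{odd}, this proves \eqref{allvalues}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{nocong}}]
Take $\G=\G(MN)$ in \eqref{coset}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cusp}}]
By Theorem \ref{main} and \eqref{logu}, $u_\varphi$ is a function on $X_1(N)$ whose zeros and poles lie at the cusps. Since $N\geq9$, the cusp $r/s$ is regular, of width $N/(s,N)$. Put $t=(s,q_2)$. In the variable $w=q_2z$, this cusp becomes $r'/s'$ with $r'=q_2r/t$ and $s'=s/t$, and its width is multiplied by $t^2/q_2$. By \eqref{Uu} and \eqref{k1}--\eqref{k3}, the order of $u_\varphi$ there is the value of $\varphi$ at
\begin{multline*}
\frac{Nt^2}{4q_2(s,N)}\sum_{k\in R_2}\sum_{x\in R_1}\ca(x)\cb(k)\BB_2\Big(\frac{kr'}{q_2}+\frac{xs'}{q_1}\Big)\\
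=\frac{t^2}{q_2(s,N)}\chi_1(s')\chi_2(r')\,\delta.
\end{multline*}
Here we used \eqref{hurwitz}, and \eqref{gauss} for both characters. The last expression vanishes unless $(s,N)=q_2$, in which case it equals $\chi_1(s/q_2)\chi_2(r)\delta$. As $\delta\neq0$, the divisor $D$ is well defined, and
\begin{equation*}
\operatorname{div}u_\varphi=\varphi(\delta D).
\end{equation*}
The orders at $1/q_2$ are integers for all $\varphi$, so $\delta\in\OO$.

Given $\varphi\in\OO^\vee$, choose $M\geq1$ such that $\varphi_1(y):=M\varphi(y/\delta)$ belongs to $\OO^\vee$. Then $\operatorname{div}u_{\varphi_1}=M\varphi(D)$. Thus $\varphi(D)$ has degree zero, and it is principal exactly when $u_{\varphi_1}^{1/M}$ is invariant under $\G_1(N)$. By \eqref{logu} and Theorem \ref{main}, this happens exactly when $\varphi(\delta^{-1}\OO)\subset\Z$.

The group in question is therefore $\OO^\vee/\operatorname{Hom}(\delta^{-1}\OO,\Z)$. This is dual to the finite group $\delta^{-1}\OO/\OO$, and so is isomorphic to $\OO/\delta\OO$.
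\end{proof}

\section{The generalization of Theorem \ref{main} to higher weight}\label{withn}
We reduce Theorem \ref{higher} to Lemma \ref{key} through a congruence between periods of different weights. For a polynomial $P$ of degree at most $n$, put
\begin{equation*}
P^*(k,x):=k^nP\Big(-\frac{x}{q_1k}\Big).
\end{equation*}
If $P\in V_n$, this is a binary form of degree $n$ with integer coefficients.

\begin{lemma}\label{measure}
Let $(h,n)$, $Q$, $a$ and $c$ be as in Lemma \textup{\ref{mellin}}. Let $\ell$ be a prime such that $q_1$ is not a power of $\ell$. There is a measure $\mu_h$ on $\Z_\ell^2$, with values in $\OO\otimes\Z_\ell$, that has the following properties.

\textup{(i)} $\int_{i\infty}^{a/c}E_{h,n}(z)P(z)\,dz=\frac12\int P^*\,d\mu_h$ for all $P\in V_n$.

\textup{(ii)} $\mu_h(-U)=(-1)^n\mu_h(U)$ for all compact open sets $U$.

\textup{(iii)} Let $g:\Z\to\Z$ have a period that is a power of $\ell$ dividing $Q$, and let $(hg,0)$ be admissible. Then $d\mu_{hg}=g(k)\,d\mu_h$.
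\end{lemma}
\begin{proof}
Write $T^v$, $v=(k,x)$, for the monomials in the group ring of $\Z^2$, and consider the formal series
\begin{equation*}
R:=\sum_{k>0,\ \theta(k,x)>0}\ca(x)h(k)T^{(k,x)}.
\end{equation*}
Let $\Phi(X)=\sum_i\Phi_iX^i$ be the cyclotomic polynomial of order $q_1$. Put $v_1=(0,1)$, $v_2=(c/q_1,-a)$ and $\Psi=\Phi(T^{v_1})\Phi(T^{v_2})$. We have $\theta(v_1)=1/q_1$, $\theta(v_2)=0$ and $Q\mid c/q_1$. So the coefficient of $T^{(k,x)}$ in $\Psi R$ is
\begin{equation}\label{coef}
h(k)\sum_{i<q_1\theta}\ \sum_{j<q_1k/c}\Phi_i\Phi_j\,\ca(x-i+aj).
\end{equation}

By \eqref{gauss}, $\ca$ is a linear combination of the functions $x\mapsto\xi^{xl}$ with $(l,q_1)=1$. Also $(a,q_1)=1$. Hence \eqref{coef} vanishes if either sum is complete, and in particular if $\theta>1$ or $k>c$. It also vanishes if $\theta\leq0$ or $k\leq0$. Thus $\Psi R$ is a Laurent polynomial over $\OO$.

By hypothesis $\ell\nmid\Phi(1)$, so $\Psi$ is a unit in the ring $\Z_\ell[[\Z_\ell^2]]$ of measures. Define $\mu_h$ to be the product of $\Psi^{-1}$ and the Laurent polynomial $\Psi R$. Multiplication of a measure by $g(k)$ commutes with translation by $v_1$ and by $v_2$. So (iii) follows from \eqref{coef}.

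Now substitute $e^{-t_1k-t_2\theta}$ for $T^{(k,x)}$. The series $R$ converges for $t_1,t_2>0$, and its coefficients are periodic under $q_1v_1$ and $q_1v_2$. Hence the formal power series $\int e^{-t_1k-t_2\theta}d\mu_h$ is the expansion at the origin of
\begin{equation*}
Z(t_1,t_2)=\sum_{0<k<c}\ \sum_{x\bmod q_1}\ca(x)h(k)\frac{e^{-t_1k}}{1-e^{-ct_1}}\,\frac{e^{-t_2\{\theta\}}}{1-e^{-t_2}}.
\end{equation*}
Comparing coefficients, we get
\begin{equation*}
\int k^i\theta^j\,d\mu_h=c^i\sum_{0<k<c}\ \sum_{x\bmod q_1}\ca(x)h(k)\frac{\BB_{i+1}(k/c)}{i+1}\,\frac{\BB_{j+1}(\theta)}{j+1}.
\end{equation*}
For $P=(z-a/c)^j$ we have $P^*=k^{n-j}(-\theta)^j$. So (i) follows from Lemma \ref{mellin} by linearity.

Finally, the substitution $(k,x)\mapsto(c-k,-x)$ gives $Z(-t_1,-t_2)=(-1)^nZ(t_1,t_2)$. A measure is determined by its moments, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{higher}}]
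Let $\ell$ be a prime such that $N$ is not a power of $\ell$. It suffices to prove that
\begin{equation}\label{local}
\Z_{(\ell)}\LL_n(\G)=\OO_{(\ell)}.
\end{equation}
By \eqref{swap} we may order the characters as we please. If one of the conductors is prime to $\ell$, let it be $q_1$. Otherwise let $q_1$ be one that is not a power of $\ell$. In both cases \eqref{side} holds and Lemma \ref{measure} applies.

Take $z_0=i\infty$ in \eqref{period}, and put $I_\g(P):=\int_{i\infty}^{\g\infty}E(z)P(z)\,dz$. This number lies in $K$ by Lemma \ref{mellin}, and it is zero if $\g\infty=\infty$. We claim that $I_\g(P)\in\OO_{(\ell)}$ for all $\g\in\G$ and $P\in V_n$.

For odd $\ell$ this is Lemma \ref{measure}(i). For $\ell=2$ we have
\begin{equation*}
2I_\g(P)\equiv\sum_{v\in(\Z/4\Z)^2}P^*(v)\,\mu_{\cb}(v+4\Z_2^2)\pmod 2.
\end{equation*}
By Lemma \ref{measure}(ii), the terms with $v\neq-v$ cancel in pairs modulo $2$. In the other terms both coordinates of $v$ are even, so $P^*(v)$ is even because $n\geq1$. This proves the claim, and hence the inclusion $\subset$ in \eqref{local}.

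Suppose that the inclusion is strict. Then there is a $\varphi\in\OO^\vee\setminus\ell\OO^\vee$ with $\varphi(\LL_n(\G))\subset\ell\Z_{(\ell)}$. By the definition of $\LL_n(\G)$, the rule
\begin{equation*}
\lambda\Big(\sum_i(P_i|\g_i-P_i)\Big):=\sum_i\varphi\big(I_{\g_i}(P_i)\big)
\end{equation*}
gives a well-defined homomorphism from a subgroup of $V_n$ to $\Q/\ell\Z_{(\ell)}$. The target is a divisible torsion group, and $V_n$ is finitely generated. So $\lambda$ extends to $V_n$, and the extension vanishes on $MV_n$ for some $M\geq1$.

Put $\G':=\G\cap\G(\ell^3MN)$. For $\g\in\G'$ we have $1|\g-1\in MV_n$, and therefore
\begin{equation}\label{deep}
\varphi(I_\g(1))\in\ell\Z_{(\ell)}\qquad(\g\in\G').
\end{equation}

Define $g$, of period $\ell^3$, by $g(k)=k^n$ for $|k|<\ell^3/2$, together with $g(4)=0$ if $\ell=2$. Then
\begin{equation*}
g(-k)=(-1)^ng(k),\qquad g(k)\equiv k^n\pmod{\ell^2}.
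\end{equation*}
With $h=\cb g$, both $(\cb,n)$ and $(h,0)$ are admissible of period $Q=\ell^3q_2$. For $\g\in\G'$ with $\g\infty\neq\infty$, parts (i) and (iii) of Lemma \ref{measure} give
\begin{equation*}
I_\g(1)-J_h(\g)=\frac12\int\big(k^n-g(k)\big)\,d\mu_{\cb}\in\ell\OO_{(\ell)}.
\end{equation*}
By \eqref{deep}, it follows that $\varphi(J_h(\G'))\subset\ell\Z_{(\ell)}$.

By \eqref{tr1}, $J_h$ is a homomorphism on the finitely generated group $\G'$. So, after multiplying $\varphi$ by an integer prime to $\ell$, we have $\varphi(J_h(\G'))\subset\ell\Z$. Lemma \ref{key} now gives $\varphi\in\ell\OO^\vee$. This contradiction proves \eqref{local}.
\end{proof}

\section{Concluding remarks}\label{cr}
Theorems \ref{main} and \ref{values} have no exceptional cases, but Theorem \ref{higher} has one. If $n\geq1$ and both conductors are powers of the same prime $p$, we have not determined the $p$-part of $\LL_n(\G)$. In that case $\Phi(1)=p$ for either ordering of the characters, and the proof of Lemma \ref{measure} does not produce a bounded measure. What is the period lattice then?

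Corollary \ref{nocong} shows that the zeros of $S$ meet every residue class of $\G_1(N)$, but it does not count them. It is natural to ask for an asymptotic formula for the number of pairs $(a,c)$, with $0<a<c\leq X$ and in a given residue class, at which $S$ takes a prescribed value from \eqref{allvalues}.

Finally, the proof of Lemma \ref{key} gives no useful bound for a matrix $\g\in\G_1(N)$ with $S(\g)=2$. How small can its entries be, in terms of $N$?

\end{document}
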